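# Weakly bound dimers of fermionic ¹⁶¹Dy and ⁴⁰K: Collisional losses to all orders and a floor on light-induced losses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study theoretically the two processes that limit the lifetime of optically trapped DyK Feshbach molecules. Recent measurements were described by a light-induced loss rate proportional to the closed-channel fraction $Z$ and a collisional loss coefficient proportional to $Z^2$. Existing four-body theory treats the collisional relaxation to first order. Within the two-channel model, we sum the interaction between closed-channel molecules to all orders. The loss coefficient acquires a Lorentzian factor whose argument runs logarithmically with the magnetic detuning, and the parameter controlling this effect is close to one for DyK. The new law limits the product of the losses at any two detunings, whatever the short-range interaction. We also derive two-sided bounds on the Pauli suppression in this channel, which give its leading term in closed form. For light-induced losses, we prove that no dissociation-free periodic modulation lowers $Z$ below its static value at the same binding energy, even momentarily.

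## I. Introduction

Weakly bound dimers of fermionic atoms owe their stability to the Pauli principle, which hinders relaxation into deeply bound states [1,2]. Whether this protection survives mass imbalance and a narrow Feshbach resonance is a key question for superfluidity in heteronuclear mixtures.

Canali *et al.* [3] recently separated the two loss processes of trapped DyK dimers [4] and observed a tenfold reduction of collisional losses near resonance. They described their one- and two-body loss coefficients by

$$\alpha=\Gamma_{\rm cc}IZ,\qquad \beta=\beta_0Z^2, \tag{1}$$

where $I$ is the trap-light intensity and $\beta_0=2.3(1)\times10^{-10}\,{\rm cm^3/s}$. The second law attributes the loss to collisions between two closed-channel molecules.

The most complete theory of this channel is that of Levinsen and Petrov [5], extended by Jag *et al.* [6]. It replaces $Z^2$ by a numerically computed suppression function $\eta$ and is of first order in the short-range relaxation. Mora, Castin and Pricoupenko [7] included a separable interaction between closed-channel molecules in integral equations for four bosons. We use the same kind of interaction. To our knowledge, the resulting loss law for fermionic constituents and analytic bounds on $\eta$ have not been given before.

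In the present work, we go beyond both relations in Eq. (1). After introducing the model (Sec. II), we show that the first is a lower limit for driven dimers and pulsed traps (Sec. III). We then derive our main results, the all-order loss law and the bounds on its ingredients (Sec. IV). The work is theoretical and does not lower any measured loss rate. Its limitations are stated in Sec. V.

## II. Two-channel description of the dimers

We use the standard model of a narrow resonance [5,8], in which two atoms convert at zero range into a closed-channel molecule of mass $M$. Background atomic scattering is neglected. With the reduced mass $m_r$, we define

$$x=\frac{m_{\rm Dy}}{M},\qquad y=1-x,\qquad \gamma^2=\frac{M}{2m_r}=\frac1{2xy}.$$

For DyK, $x=0.8011$ and $\gamma=1.7713$. The formulas below are written for general masses.

The binding energy is $\hbar^2\kappa^2/2m_r$, where $\kappa+R^*\kappa^2=1/a$. In terms of $u=\kappa R^*$, the closed-channel fraction and the magnetic detuning are

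$$Z=\frac{2u}{1+2u},\qquad \delta B=-4u(1+u)\,\delta B^*. \tag{2}$$

The 7.3-G resonance has $R^*=604\,a_0$ and $\delta B^*=9.9$ mG [3]. In derivations we set $\hbar=2m_r=1$.

## III. Light-induced losses

Since the trap light destroys only the closed-channel component, one might modulate the detuning and flash the trap whenever that component is small. Driven point interactions can indeed support states that never dissociate [9]. We show that such states offer no gain.

Let the detuning be periodic with angular frequency $\Omega$. A bound Floquet state has no sideband above threshold, so its open-channel radial function is

$$v(r,t)=\sum_{n\ge0}A_n(t)e^{-\kappa_nr},\qquad A_n(t)=A_ne^{i\kappa_n^2t},\qquad \kappa_n^2=\kappa_0^2+n\Omega.$$

Here $\kappa_0^2$ is the binding energy of the highest sideband, and we assume $\sum|A_n|<\infty$. We claim that at every instant

$$Z(t)\ge\frac{2\kappa_0R^*}{1+2\kappa_0R^*}. \tag{3}$$

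The closed-channel population is $R^*|v(0,t)|^2$. The norm is therefore

$$\mathcal N=\sum_{m,n}W_{mn}A_m^*(t)A_n(t),\qquad W_{mn}=R^*+\frac1{\kappa_m+\kappa_n}.$$

Because $\mathcal N$ is conserved, the terms with a given $n-m\ne0$ sum to zero. We may thus multiply each term by $W_{00}/W_{0j}$, with $j=|n-m|$, without changing $\mathcal N$. This gives

$$|v(0,t)|^2-\frac{\mathcal N}{W_{00}}=\sum_{m,n}\frac{(\kappa_m+\kappa_n-\kappa_0-\kappa_j)\,A_m^*(t)A_n(t)}{(\kappa_m+\kappa_n)\,[1+R^*(\kappa_0+\kappa_j)]}. \tag{4}$$

The matrix in this sum is the entrywise product of three positive semidefinite matrices:

1. The factor $1/(\kappa_m+\kappa_n)$ is the Gram matrix of the functions $e^{-\kappa_nr}$.
2. The factor $1/[1+R^*(\kappa_0+\kappa_j)]$ is convex in $j$ and decreases to zero, so Pólya's criterion applies.
3. For the numerator, write $\kappa_n-\kappa_0=\int_0^\infty(1-e^{-ns})\,d\mu(s)$, with $d\mu=\sqrt{\Omega/4\pi}\,s^{-3/2}e^{-\kappa_0^2s/\Omega}ds$. The numerator is then the $\mu$-integral of
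$$(1-e^{-ms})(1-e^{-ns})+e^{-(m+n)s}\big(e^{2s\min(m,n)}-1\big).$$
The first term has rank one, and the second is a rescaled Brownian covariance.

By the Schur product theorem, Eq. (4) is nonnegative. Hence $Z(t)\ge R^*/W_{00}$, which is Eq. (3).

To first order in the loss, any pulse sequence gives $\alpha=\Gamma_{\rm cc}\overline{I(t)Z(t)}$. At a given mean intensity and binding energy, the static dimer is therefore optimal.

## IV. Collisional losses and Pauli suppression

### A. Four-body equations

We now also set $\kappa=1$ and write $\lambda=1/u$, $g^2=4\pi\lambda$ and $\int_k=\int d^3k/(2\pi)^3$. Two dimers at rest have energy $-2$. Their even-parity scattering state has three components:

- $\psi(\mathbf Q)$ describes two closed-channel molecules with momenta $\pm\mathbf Q$.
- $\xi(\mathbf p,\mathbf q)$ describes one molecule, a Dy atom of momentum $\mathbf p$ and a K atom of momentum $\mathbf q$.
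- $\Phi$ describes four atoms, the second pair having momenta $\mathbf p',\mathbf q'$.

We put $\mathbf Q=\mathbf p+\mathbf q=-\mathbf p'-\mathbf q'$ and $\mathbf k=y\mathbf p-x\mathbf q$, and define $\mathbf k'$ likewise. With

$$\sigma^2=1+Q^2/\gamma^2,\qquad D=k^2+\sigma^2,\qquad E=k'^2+D+1,$$

the Schrödinger equation reads

$$\begin{aligned}
(\sigma^2+1+2\nu)\psi&=2g\textstyle\int_k\xi,\\
(D+1+\nu)\xi&=g\psi+g\textstyle\int_{k'}\Phi,\\
E\Phi&=g[\xi(\mathbf p,\mathbf q)+\xi(\mathbf p',\mathbf q')-\xi(\mathbf p',\mathbf q)-\xi(\mathbf p,\mathbf q')].
\end{aligned}$$

Here $\nu=-1-\lambda+g^2\int_kk^{-2}$ is the bare detuning. Eliminating $\Phi$ and substituting $\xi=g\psi/D+\chi$, we obtain

$$\frac{\psi}{G}=2g\int_k\chi,\qquad D\chi+\lambda(S_d+S_x)\xi=0,\qquad G=\frac1{(\sigma-1)(\sigma+1+2\lambda)}. \tag{5}$$

The direct and exchange operators are

$$S_d\xi=(\sqrt{D+1}-1)\xi-4\pi\!\int_{k'}\frac{\xi(\mathbf p',\mathbf q')}{E},\qquad S_x\xi=4\pi\!\int_{k'}\frac{\xi(\mathbf p',\mathbf q)+\xi(\mathbf p,\mathbf q')}{E}.$$

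Equations (5) are the stationarity conditions for $\Psi=(\psi,\chi)$ of the quadratic form $K=K_0+V$, where

$$K_0=\int_Q\frac{|\psi|^2}{G}+2\int_Q\int_kD|\chi|^2,\qquad V=V_d+V_x=2\lambda\langle\xi|S_d+S_x|\xi\rangle. \tag{6}$$

The incoming state $\Psi_0=((2\pi)^3\delta(\mathbf Q),0)$ satisfies $V_d\Psi_0=0$ (see Appendix). Without exchange it solves the problem exactly and gives $\eta=Z^2$. The $Z^2$ law is therefore independent of the statistics of the atoms, and the Pauli effect proper is the ratio $\eta/Z^2$.

### B. Loss coefficient to all orders

Let bare closed-channel molecules interact with a complex, field-independent scattering length $a_c$. This adds $g_c|\psi_c|^2$ to $K$. Here $\psi_c=\int_{Q<Q_c}\psi\equiv\langle\delta|\Psi\rangle$ is the amplitude at contact, $Q_c$ is a large cutoff, and

$$\frac{4\pi}{\gamma^2g_c}=\frac1{a_c}-\frac{2Q_c}{\pi}.$$

We introduce $w=K_0^{-1}\delta=(G,0)$ and $T=V-VK^{-1}V$. The real matrix elements of $T$ are denoted by $t_{00}$, $t_{01}$ and $t_{11}$, with index 0 for $\Psi_0$ and 1 for $w$. They stay finite as $Q_c\to\infty$ (Sec. IV C).

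The scattering state obeys $\Psi=\Psi_0-K^{-1}(V\Psi_0+g_c\psi_c\delta)$. Using $K^{-1}V=K_0^{-1}T$ and $K^{-1}=K_0^{-1}-K_0^{-1}TK_0^{-1}$, we find

$$\psi_c=1-t_{01}-g_c\psi_c\Big(\int_{Q<Q_c}G-t_{11}\Big). \tag{7}$$

Two distant dimers propagate with the pole $Z^2\gamma^2/Q^2$ in the $\psi$ component. Their scattering length is therefore given by

$$4\pi a_{dd}=\gamma^2Z^2\big[\langle\Psi_0|V|\Psi\rangle+g_c\psi_c\big]=\gamma^2Z^2\big[t_{00}+(1-t_{01})g_c\psi_c\big]. \tag{8}$$

The remaining integral is elementary. With $\sigma=\cosh\theta$ and large $Q_c$,

$$\frac{4\pi}{\gamma^2}\int_{Q<Q_c}\!\Big(G-\frac{\gamma^2}{Q^2}\Big)=-\frac{4\gamma\lambda}{\pi}\int\frac{\cosh\theta\,d\theta}{\cosh\theta+1+2\lambda}=\frac{4\gamma\lambda}{\pi}\Big[f(u)-\ln\frac{2Q_cu}{\gamma}\Big],$$

where

$$f(u)=\ln u+\frac{u+2}{\sqrt{1+u}}\,\operatorname{arsinh}\frac1{\sqrt u}. \tag{9}$$

This function tends to $\ln4$ on resonance and grows as $1+\ln u$ far from it.

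Combining Eqs. (7) and (8) and restoring units, we arrive at

$$a_{dd}=a_P+\frac{\eta}{z},\qquad z=\zeta+\frac{f(u)-\tau(u)}{\ell},\qquad \ell=\frac{\pi R^*}{4\gamma}. \tag{10}$$

The real quantities

$$a_P=\frac{\gamma^2Z^2t_{00}}{4\pi\kappa},\qquad \eta=Z^2(1-t_{01})^2,\qquad \tau=\frac{4\pi\kappa\ell\,t_{11}}{\gamma^2}$$

do not depend on the short-range interaction. That interaction enters only through the field-independent constant $\zeta=1/a_c-\ell^{-1}\ln(2Q_cR^*/\gamma)$.

For a thermal gas with $\dot n=-\beta n^2$ in the threshold regime, $\beta=(16\pi\hbar/M)|{\rm Im}\,a_{dd}|$. The loss law is thus

$$\boxed{\ \beta=\frac{16\pi\hbar}{M}\,\eta\,b,\qquad b=\frac{{\rm Im}\,\zeta}{\big[{\rm Re}\,\zeta+(f-\tau)/\ell\big]^2+({\rm Im}\,\zeta)^2}.\ } \tag{11}$$

It holds at every detuning and to all orders in $a_c$. The first-order theory [5,6] treats $b$ as a constant, which is justified for $|z|\ell\gg1$. Otherwise $b$ follows a Lorentzian, with a dimer-dimer resonance wherever ${\rm Re}\,z=0$.

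Equation (11) also sets a limit that is independent of $\zeta$. For two detunings, $\Delta=z_1-z_2$ is real. The triangle with vertices $0,z_1,z_2$ has area $|\Delta|\,{\rm Im}\,\zeta/2$, which cannot exceed $|z_1||z_2|/2$. Since $b_i={\rm Im}\,\zeta/|z_i|^2$, it follows that

$$\beta_1\beta_2\le\eta_1\eta_2\Big(\frac{16\pi\hbar}{M\Delta}\Big)^2. \tag{12}$$

Equality holds when $z_1$ and $z_2$ are perpendicular. Strong loss at one field therefore caps the loss at another.

### C. Bounds on the four-body coefficients

The operator $S_d+S_x$ does not contain $R^*$. It is the Skorniakov–Ter-Martirosian operator of a *broad* resonance at the two-dimer threshold.

We take two facts about that problem from numerical few-body work. At the Dy-K mass ratio, there is no universal trimer or tetramer [10,11], and the dimer-dimer scattering length, $0.77a$, is positive [2,3]. The first fact means that $V\ge0$ on states that decay at large distance. The second extends this to states containing $\Psi_0$, since the minimum of $V[\Psi_0+\varphi]$ over decaying $\varphi$ is proportional to that scattering length.

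Let $q_{ij}$ be the matrix elements of $V$ between $\Psi_0$ and $w$. In the Appendix we show that

$$q_{00}=\pi\lambda^2,\qquad \frac{J\lambda^2}{1+\lambda}\le q_{01}\le J\lambda^2,\qquad q_{11}\le\frac{\gamma^2L\lambda^2}{4\pi}, \tag{13}$$

and that $V\le\rho K_0$ on decaying states. The constants are

$$J=\frac{\gamma^4}{\pi}\Big[(1+y)^2\arctan(x\gamma)+(1+x)^2\arctan(y\gamma)-\frac1\gamma-\frac\pi2\Big], \tag{14}$$

$$L=\gamma^4\Big[(1+y)\ln\frac{1+y}{2y}+(1+x)\ln\frac{1+x}{2x}-2\ln\gamma\Big]+\frac{(8-\pi)\gamma}{4\pi}, \tag{15}$$

$$\rho=(\sqrt2-1+c_x+c_y)\lambda+J\lambda^2+\frac{\lambda^2}{4(1+\lambda)},\qquad c_s=\frac1{\sqrt2(1-s^2)+\sqrt{1-s^2}}. \tag{16}$$

Completing the square gives $T[v]=\min_\varphi\{V[v+\varphi]+K_0[\varphi]\}$. The choice $\varphi=0$ shows that $T\le V$. Conversely, the triangle and Cauchy–Schwarz inequalities give

$$V[v]\le\Big(\sqrt{V[v+\varphi]}+\sqrt{\rho K_0[\varphi]}\Big)^2\le(1+\rho)\big(V[v+\varphi]+K_0[\varphi]\big).$$

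Hence $V/(1+\rho)\le T\le V$. The diagonal element $t_{11}$ then yields

$$0\le\tau\le\frac{\pi L}{4\gamma u}. \tag{17}$$

For the off-diagonal element, write $T=[(2+\rho)V+\rho Y]/(2+2\rho)$ with $-V\le Y\le V$. Then $|Y_{01}|\le\sqrt{q_{00}q_{11}}\le C\lambda^2$, where $C=\gamma\sqrt L/2$. We obtain

$$\boxed{\ \frac{(2+\rho)J/(1+\lambda)-\rho C}{2(1+\rho)\,u^2}\le t_{01}\le\frac{(2+\rho)J+\rho C}{2(1+\rho)\,u^2}.\ } \tag{18}$$

These bounds hold at every detuning. They merge at large $u$ and fix the leading Pauli term,

$$\eta=Z^2\Big[1-\frac{2J}{u^2}+O(u^{-3})\Big]. \tag{19}$$

As a check on the normalization, replacing $t_{00}$ by $q_{00}$ gives $a_P=\gamma^2(1-Z)^2/\kappa$. For equal masses and $Z=0$, this is the familiar Born value $2a$.

### D. Application to DyK

The Dy-K masses give $J=1.0626$, $L=4.523$, $C=1.8835$ and $c_x+c_y=1.3324$. The lower bound in Eq. (18) is positive for all $u\ge2$. For $|\delta B|\ge0.24$ G, exchange therefore suppresses this channel strictly below the $Z^2$ law (Table I).

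**Table I.** Bounds from Eqs. (17) and (18) for the 7.3-G resonance, rounded outward.

| $u$ | $\delta B$ (G) | $\eta/Z^2$ | upper bound on $\tau$ |
|---|---|---|---|
| 2 | −0.24 | 0.460 – 0.997 | 1.01 |
| 3 | −0.48 | 0.744 – 0.949 | 0.67 |
| 5 | −1.19 | 0.907 – 0.962 | 0.41 |

The measured $\beta_0$ corresponds to $b\approx274\,a_0$, while $\ell=268\,a_0$. Since $|z|\le1/b$, we have $|z|\ell\lesssim1$. DyK thus lies outside the range in which first-order theory is controlled.

To illustrate the size of the effect, we compare $u=3$ with the experimental optimum at $-17$ mG ($u=0.324$). Between these points $f$ changes by $0.914$, and Eq. (17) guarantees $\Delta\ge0.24/\ell$.

The following two numbers are estimates only, since they neglect $\tau$ and take $b=274\,a_0$ at $u=3$. If $z$ is purely imaginary there, the loss at the optimum is 0.53 times the first-order prediction. For any phase of $z$, Eq. (12) limits it to 1.15 times that prediction.

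## V. Conclusions and outlook

We have replaced the law $\beta=\beta_0Z^2$ by Eq. (11), which is exact in the interaction between closed-channel molecules. It separates three effects: the depletion of the closed channel, the Pauli factor $\eta/Z^2$, and a logarithmic running of the short-range amplitude that first-order theory omits. We have bounded the coefficients that govern the loss and obtained the leading Pauli term in closed form. We have also shown that the static light-induced loss rate is the minimum over dissociation-free periodic modulations.

The collisional results fall short of a quantitative description of the experiment in three respects:

- The bounds on $\eta$ are informative only for $u\gtrsim2$. At $-17$ mG, Eqs. (11) and (12) remain valid, but $\eta$ and $\tau$ must be computed numerically.
- As in Eq. (1), we have left out collisions of an atom with a closed-channel molecule, which cause additional losses [6].
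- A contact interaction between molecules requires $1/(\gamma\kappa)$ to exceed their van der Waals length. For DyK this is marginal at $u\gtrsim2$, where $1/(\gamma\kappa)\lesssim170\,a_0$. It is better satisfied for narrower resonances, such as those of LiK.

A numerical evaluation of the single function $\tau(u)$, combined with the known $\eta$, would allow Eq. (11) to be fitted over the full range of detunings.

## Appendix: Derivation of Eqs. (13)–(16)

**Direct term.** We use the one-loop integral

$$\int_k\frac1{(k^2+m_1^2)[(\mathbf k+\mathbf P)^2+m_2^2]}=\frac{\arctan[P/(m_1+m_2)]}{4\pi P}\le\frac1{4\pi(m_1+m_2)}. \tag{A1}$$

With $D'=k'^2+\sigma^2$, we have $E=D+D'-(\sigma^2-1)$ and $\sqrt{D+1}-\sigma=4\pi\int_{k'}(1/D'-1/E)$. For even $\psi$, it follows that

$$S_d\frac{\psi}{D}=\frac{\psi}{D}\Big[\sigma-1-4\pi(\sigma^2-1)\int_{k'}\frac1{D'E}\Big].$$

This vanishes at $Q=0$, so $V_d\Psi_0=0$. Symmetrizing in $k,k'$ and using $D+D'\ge E$ gives

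$$\int_k\int_{k'}\frac1{D^2D'E}\ge\frac1{2(8\pi\sigma)^2}.$$

For states with $\chi=0$ we therefore have

$$V_d\le\frac{\lambda^2}{4}\int_Q|\psi|^2\,\frac{(\sigma-1)(3\sigma-1)}{\sigma^2}\le\frac{\lambda^2}{4(1+\lambda)}K_0. \tag{A2}$$

We insert $\psi=G\le1/(\sigma^2-1)$ into the middle expression and use

$$\int_0^\infty\frac{3\cosh\theta-1}{\cosh\theta\,(\cosh\theta+1)}\,d\theta=4-\frac\pi2.$$

This produces the last term of Eq. (15).

**Exchange term.** Let $A=p^2+1$ and $B=q^2+1$, and let $\xi_0$ be the $\xi$ component of $\Psi_0$. Direct substitution gives $S_x\xi_0=4\pi g/(AB)$. For states with $\chi=0$, this implies $\langle\Psi|V|\Psi_0\rangle=\int_Q\psi^*U$, where

$$U(Q)=2g^4\int_k\frac1{ABD}>0.$$

The identity $D=yA+xB+xyQ^2$ gives

$$\frac{xyQ^2}{ABD}=\frac1{AB}-\frac{y}{BD}-\frac{x}{AD}.$$

By Eq. (A1), with $s=Q/(1+\sigma)$,

$$U=16\pi\gamma^2\lambda^2\,\frac{\Theta}{Q^3},\qquad \Theta=\arctan\frac Q2-\arctan(xs)-\arctan(ys).$$

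At small $Q$, $\Theta\simeq xyQ^3/8$, so $q_{00}=U(0)=\pi\lambda^2$. Furthermore,

$$q_{01}=\int_QGU=\frac{8\gamma^4\lambda^2}{\pi}\int_0^\infty\frac{\Theta}{Q^3}\,\frac{\sigma+1}{\sigma+1+2\lambda}\,dQ. \tag{A3}$$

The last fraction lies between $1/(1+\lambda)$ and 1.

We need the integrals $\int\Theta Q^{-3}dQ=\frac12\int Q^{-2}d\Theta$ and $\int\Theta Q^{-2}dQ=\int Q^{-1}d\Theta$. Their terms are rational, because $Q=2s/(1-s^2/\gamma^2)$ with $0\le s<\gamma$. For a lower limit $Q=\epsilon\to0$,

$$\int\frac{d\arctan(Q/2)}{Q^2}=\frac1{2\epsilon}-\frac\pi8,\qquad \int\frac{d\arctan(xs)}{Q^2}=\frac{x}{2\epsilon}-\frac{x}{4\gamma}+xy^2\gamma-\frac{(1+y)^2}{4}\arctan(x\gamma),$$

$$\int\frac{d\arctan(Q/2)}{Q}=\frac12\ln\frac2\epsilon,\qquad \int\frac{d\arctan(xs)}{Q}=\frac x2\ln\frac{2\gamma}{\epsilon}-\frac{1+y}{4}\ln\frac{1+y}{2y}.$$

The remaining terms follow from $x\leftrightarrow y$, and the divergences cancel. Inserting the first line into Eq. (A3) gives Eq. (14) and the bounds on $q_{01}$.

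For the remaining exchange estimates we pass to position space, marked by tildes. There $1/D$ and $1/E$ are positive Green's functions. On states with $\chi=0$, $V_x$ thus has a nonnegative symmetric kernel whose integral over one argument is $\tilde U(R)$. The Schur test gives

$$V_x\le\int d^3R\;\tilde U|\tilde\psi|^2. \tag{A4}$$

As a function of $Q^2$, $G$ has a pole at zero and a cut below $-\gamma^2$, both with positive weight, and it tends to $\gamma^2/Q^2$ at infinity. It is therefore a mixture of Yukawa propagators, and $0\le\tilde G(R)\le\gamma^2/(4\pi R)$. Equation (A4) now yields

$$V_x[w]\le\Big(\frac{\gamma^2}{4\pi}\Big)^2\int_0^\infty QU\,dQ=\frac{\gamma^6\lambda^2}{\pi}\int_0^\infty\frac{\Theta}{Q^2}\,dQ,$$

which gives the first term of Eq. (15). A second Schur test bounds the right side of Eq. (A4) by $K_0\sup_R(\tilde G*\tilde U)(R)$. Since $GU\ge0$, this supremum equals $q_{01}$. Thus $V_x\le J\lambda^2K_0$ for $\chi=0$.

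**States with $\psi=0$.** The integral term of $S_d$ is negative semidefinite on even-parity states, because $1/E$ is a Cauchy kernel in $k^2$ and $k'^2$. The other term obeys $\sqrt{D+1}-1\le(\sqrt2-1)D$.

For $S_x$ we apply the Schur test in momentum space with the test function $1/D$. As a function of $\mathbf p'$,

$$D(\mathbf p',\mathbf q)\ge(1-x^2)(\mathbf p'-\mathbf p_0)^2+1$$

for some $\mathbf p_0$, while $E\ge k'^2+2$. By Eq. (A1), the first exchange term acting on $1/D$ is at most $c_x$. Likewise, the second is at most $c_y$. Hence $V\le(\sqrt2-1+c_x+c_y)\lambda K_0$ for $\psi=0$.

**General states.** The form $K_0$ is the sum of its $\psi$ and $\chi$ parts, and $V\ge0$. The triangle and Cauchy–Schwarz inequalities then show that the constants of the two parts add. This gives Eq. (16).
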